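\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ka}{{\sf K}}
\newcommand{\Na}{{\sf N}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\TT}{TT}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On the topological Tverberg number of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the topological Tverberg number of every matroid, in every
dimension, up to a factor $4$, and asymptotically up to a factor $2$. In
particular, the square root bound of B\'ar\'any, Kalai and Meshulam can be
replaced by a linear one. We also prove the intersection theorem that would
have followed from their conjecture on deleted joins, although that
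conjecture is false. The proof applies Volovikov's Lemma to an invariant part
of the deleted join of a simplex. As a consequence, every linearly ordered
matroid with four disjoint bases has two bases that interlace.
\end{abstract}

\section{Introduction}\label{sec-intro}
In 1992, \v{Z}ivaljevi\'c and Vre\'cica \cite{zv92} proved the Colored
Tverberg Theorem: for $p$ prime, any $d+1$ color classes of $2p-1$ points in
$\R^d$ contain $p$ disjoint rainbow sets whose convex hulls meet. The rainbow
sets are the independent sets of a partition matroid, and B\'ar\'any, Kalai
and Meshulam studied what remains true for other matroids.

We identify a matroid $M$ with its complex of independent sets. A {\it
Tverberg $k$--partition} of a map $f:\|M\|\ra\R^d$ consists of pairwise
disjoint independent sets $I_1,\ldots,I_k$ with
$\bigcap_j f(\|I_j\|)\neq\emptyset$. The {\it topological Tverberg number}
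$\TT(M,d)$ is the largest $k$ such that every continuous $f$ has one.

\begin{thm}[\cite{bkm17}]\label{thm-bkm}
If $M$ has rank $d+1$ and $b$ disjoint bases, then $\TT(M,d)\geq\sqrt{b}/4$.
\end{thm}

To our knowledge this is still the best bound that is uniform in $d$, whereas
for partition matroids the answer is linear in $b$. The proof estimates the
connectivity of the deleted join $M^{*k}_\Delta$. Conjecture~4 of
\cite{bkm17} proposes that for a matroid of rank $r$ this complex is
$(kr-2)$--connected as soon as the number of disjoint bases exceeds a function
of $k$ alone. For a prime power $q$, this would give Tverberg
$q$--partitions in the whole range $(q-1)(d+1)<qr$. Blagojevi\'c, Haase and
Ziegler \cite{bhz19} disproved the conjecture already for $k=2$. They also
showed that their counterexamples do satisfy the predicted Radon theorem, so
the consequence of the conjecture remained open.

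We prove this consequence, with a number of bases that is linear in $q$. For
a prime power $q=p^m$ put
\[ b_q:=q+\frac{p\,(q-1)}{p-1}. \]
Then $2q\leq b_q\leq 3q-2$, and $b_p=2p$. Let $\nu_k(M)$ be the largest size
of a union of $k$ independent sets of $M$.

\begin{thm}\label{thm-main}
Let $q$ be a prime power and $d\geq1$. If $M$ has rank $r$ and $b_q$ disjoint
bases, and if $(q-1)(d+1)<qr$, then every continuous map $f:\|M\|\ra\R^d$ has
a Tverberg $q$--partition. More generally, this holds for every matroid with
\[ \nu_{b_q}(M)>\frac{b_q}{q}\,(q-1)(d+1). \]
\end{thm}

The inequality $(q-1)(d+1)<qr$ is necessary, even for affine maps. The
restriction to prime powers cannot be dropped either. If $k$ is not a prime
power, then every complex of dimension $3(k-1)$ has a map to $\R^{3k}$ without
a Tverberg $k$--partition, by \cite{mw15} and \cite{oez87}, and here
$(k-1)(d+1)=kr-1$.

For $q=2$ we get a van Kampen--Flores theorem: {\it no matroid of rank
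$r\geq2$ with four disjoint bases embeds into $\R^{2r-2}$}. The connectivity
bound of \cite{bkm17} gives this only if the number of bases grows linearly
with $r$. Related non--embeddability results for geometric lattices are due to
Tancer and Vorwerk \cite{tv14}.

Theorem~\ref{thm-main} also determines the order of magnitude of $\TT(M,d)$
for all matroids. For $M$ of positive rank let
\[ \kappa=\kappa(M,d):=\max\{k\,|\,\nu_k(M)>(k-1)(d+1)\}. \]

\begin{thm}\label{thm-order}
For every matroid $M$ of positive rank and every $d\geq1$,
\[ \kappa/4<\TT(M,d)\leq\kappa . \]
Moreover, $\TT(M,d)\geq p$ for every prime $p$ with $2p-1\leq\kappa$. Hence
$\TT(M,d)\geq(\frac12-o(1))\,\kappa$ as $\kappa\ra\infty$, uniformly in $M$
and $d$.
\end{thm}

A matroid of rank $d+1$ with $b$ disjoint bases has $\kappa\geq b$. So the
bound in Theorem~\ref{thm-bkm} improves to $b/4$, and the theorem of
\cite{zv92} holds for all matroids with the same number $2p-1$. For partition
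matroids the factor $2$ was removed by Blagojevi\'c, Matschke and Ziegler
\cite{bmz15}; see \cite{sob26} for recent progress. We do not know whether it
can be removed in general.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|l|l}
Statement, uniformly in $d$ & partition matroids & all matroids\\ \hline
$\TT\geq\sqrt b/4$ in rank $d+1$ & \cite{zv92} & \cite{bkm17}\\ \hline
$\TT\geq(\frac12-o(1))\,b$ in rank $d+1$ & \cite{zv92} & \checkmark\\ \hline
whole range $(q-1)(d+1)<qr$ & \cite{vz94} & \checkmark\\ \hline
$\TT\geq(1-o(1))\,b$ in rank $d+1$ & \cite{bmz15} & open
\end{tabular}
\caption{Tverberg theorems for matroids with $b$ disjoint bases}
\end{center}
\end{table}

For prime powers we use Volovikov's Lemma, as does Hell's proof \cite{hel07} of a lower bound for the
number of Tverberg partitions, which extends an argument of Vu\v{c}i\'c and
\v{Z}ivaljevi\'c \cite{vz93}. It passes from the deleted join of a simplex to
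$(\Z_p)^m$--invariant parts that are still large enough for Volovikov's Lemma.
Our proof has a similar part, which maps into $M^{*q}_\Delta$. Ours is not given by
graphs, as in \cite{hel07}. It is the zero set of an auxiliary map, as in
Sarkaria's inequality \cite[Section 5.7]{mat03} and the constraint method
\cite{bfz14}. The new step is the construction of this map. It records the
flats spanned by the level sets of a weight vector, as is done for Bergman
complexes \cite{ak06}, and it rests on a count of ties for two different
scalings of the weights.

Theorems~\ref{thm-main} and~\ref{thm-order} are proved in
Section~\ref{sec-proof}. Section~\ref{sec-interlace} contains the application
to interlacing bases.

\section{Preliminaries}\label{sec-prel}
We collect the notation and the standard facts that we need; see \cite{mat03}
for the topological background. Let $M$ be a matroid on a set $V$ of $n$
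elements, with rank function $\rk$ and closure operator $\cl$. An element
$e\in A$ is a {\it coloop of $A$} if it lies in no circuit contained in $A$.
A set without coloops is {\it cyclic}; this includes the empty set. The {\it
nullity} $|A|-\rk A$ is monotone in $A$, and it drops by one when an element
that is not a coloop is removed. Hence:
\begin{equation}\label{eq-null}
\mbox{the nullity increases strictly along a chain of distinct cyclic sets.}
\end{equation}

{\bf The group action}. Throughout, $q=p^m$ and $G:=(\Z_p)^m$. Let $\Ka$ be
the $q$--fold deleted join of the simplex on $V$, with the factors indexed by
$G$. Its points are the non--negative arrays $x=(x_{e,g})_{e\in V,\,g\in G}$
with sum $1$ such that for each $e$ at most one entry $x_{e,g}$ is positive.
We write $x_e:=\sum_g x_{e,g}$. The group acts by $(a\,x)_{e,g}:=x_{e,g-a}$.
This action is free on the non--empty faces, and it preserves the numbers
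$x_e$. As a join of $n$ discrete sets, $\Ka$ is $(n-2)$--connected. The
deleted join $M^{*q}_\Delta$ is the subcomplex of all $x$ for which every set
$\{e\,|\,x_{e,g}>0\}$ is independent. We use the same symbols for these
complexes and their geometric realizations.

A {\it representation} is a finite--dimensional real orthogonal
representation $U$ of $G$. Its unit sphere is $S(U)$, and $U^H$ is the
subspace fixed by a subgroup $H$. A $G$--map from a closed invariant subset of
$\Ka$ to $U$ extends to a $G$--map $\Ka\ra U$: extend it by Tietze's theorem
and average over $G$. We use the following case of Volovikov's Lemma.

\begin{prop}[Volovikov's Lemma \cite{vol96}]\label{prop-vol}
Let $U$ be a representation with $U^G=0$, and let $X$ be a finite
$(\dim U-1)$--connected $G$--complex without $G$--fixed points. Then there is
no $G$--map $X\ra S(U)$.
\end{prop}

The link to Tverberg partitions is the usual test map.

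\begin{lem}\label{lem-test}
If a continuous map $f:\|M\|\ra\R^d$ has no Tverberg $q$--partition, then
there is a $G$--map $M^{*q}_\Delta\ra S(U)$, where $U^G=0$ and
$\dim U=(q-1)(d+1)$.
\end{lem}
\begin{proof}
For $x\in M^{*q}_\Delta$ let $x^g:=(x_{e,g})_{e\in V}$ and
$t_g:=\sum_e x_{e,g}$. Put $y_g:=(t_g,\,t_g f(x^g/t_g))\in\R^{d+1}$, and
$y_g:=0$ if $t_g=0$. If all $y_g$ were equal, the supports of the $x^g$ would
form a Tverberg $q$--partition. So we may project $(y_g)_g$ to the orthogonal
complement $U$ of the diagonal of $(\R^{d+1})^G$ and normalize.
\end{proof}

\section{The proof of the linear bound}\label{sec-proof}
Write $b:=b_q$. The following statement replaces the connectivity conjecture
of \cite{bkm17}.

\begin{prop}\label{prop-index}
Let $M$ be a matroid, and let $U$ be a representation with $U^G=0$ and
$\dim U<\frac qb\,\nu_b(M)$. Then there is no $G$--map
$M^{*q}_\Delta\ra S(U)$.
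\end{prop}

For a matroid of rank $r$ with $b$ disjoint bases the condition reads
$\dim U<qr$. This is best possible, since $M^{*q}_\Delta$ is then a free
$G$--complex of dimension $qr-1$.

We prepare the proof with three lemmas. In these we assume that {\it $M$ has
even rank $r>0$ and $V$ is the union of $b$ disjoint bases}. Thus $n=br$,
there are no loops, and every flat $F$ satisfies $|F|\leq b\rk F$. Put
\[ s:=(b-2q)\,r\geq0 . \]
Choose distinct prime numbers $c_e$, $e\in V$. For $x\in\Ka$, $g\in G$ and
$t\geq0$ we consider two kinds of level sets,
\[ A_g(x,t):=\{e\,|\,x_{e,g}>t\},\qquad
   A'_g(x,t):=\{e\,|\,c_e\,x_{e,g}>t\}. \]
The second kind defines the set that we have to avoid:
\[ Z:=\{x\in\Ka\,|\,A'_g(x,t)\mbox{ is cyclic for all }g\in G
   \mbox{ and }t\geq0\}. \]

\begin{lem}\label{lem-greedy}
The set $Z$ is closed and invariant, and there is a $G$--map
$\Ka\setminus Z\ra M^{*q}_\Delta$.
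\end{lem}
\begin{proof}
Let $\pi(x)_{e,g}$ be the Lebesgue measure of the set of all $t\geq0$ for
which $e$ is a coloop of $A'_g(x,t)$. The map $\pi$ is equivariant. It is
continuous, because $A'_g(x,t)=A'_g(y,t)$ for all $t$ outside a set of measure
at most $\sum_e c_e|x_{e,g}-y_{e,g}|$. Since $t\mapsto A'_g(x,t)$ is a
right--continuous step function, we have $Z=\pi^{-1}(0)$.

If $\pi(x)_{e,g}>0$, then $x_{e,g}>0$. So the sets
$I_g:=\{e\,|\,\pi(x)_{e,g}>0\}$ are pairwise disjoint. Suppose that $I_g$
contains a circuit, and let $e$ be an element of it with the least value of
$c_ex_{e,g}$. Every set $A'_g(x,t)$ that contains $e$ contains the whole
circuit. Hence $\pi(x)_{e,g}=0$, a contradiction. So every $I_g$ is
independent, and dividing $\pi(x)$ by the sum of its entries gives the map.
\end{proof}

Next we cut every face of $\Ka$ by all the hyperplanes $x_e=x_f$ and
$c_ex_e=c_fx_f$, where $e,f\in V$ are distinct. This subdivides $\Ka$ into
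relatively open polytopes, which we call {\it cells}. The group permutes the
cells freely. Both families of level sets of $x$ depend only on the cell of
$x$. So $Z$ is a union of cells, and being closed it is a subcomplex.

To a cell $C$ we assign, using any $x\in C$, the set
\[ \Theta(C):=\Big\{\big(\cl A_g(x,t)\big)_{g\in G}\ \Big|\
   0\leq t<\max_e x_e\Big\}. \]
This is a non--empty chain of $G$--tuples of flats under componentwise
inclusion, and $\Theta$ is equivariant. It has the following two properties.
\begin{enumerate}
\item[(i)] {\it If $C'$ is a face of $C$, then
$\Theta(C')\subseteq\Theta(C)$.} Indeed, let $x\in C$ and $x'\in C'$. The
support of $x'$ lies in that of $x$, and $x_f\geq x_e$ implies
$x'_f\geq x'_e$. So every non--empty set $\{e\,|\,x'_e>t'\}$ with $t'\geq0$
equals $\{e\,|\,x_e>t\}$ for some $t\geq0$. Then $A_g(x',t')=A_g(x,t)$ for
all $g$.
\item[(ii)] {\it If a subgroup $H$ fixes $\Theta(C)$, then all tuples in
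$\Theta(C)$ are constant on the cosets of $H$, and
$|\Theta(C)|\leq[G:H]\,r$.} Indeed, the total rank $\sum_g\rk F_g$ of a tuple
$(F_g)_g$ is invariant and increases strictly along the chain. So $H$ fixes
every tuple. The total ranks are then distinct multiples of $|H|$ between $1$
and $qr$.
\end{enumerate}
We call $C$ {\it balanced} if every tuple in $\Theta(C)$ is constant. The next
lemma is the heart of the proof. On a balanced cell of $Z$ each of the two
scalings forces many ties, and these ties are independent of each other.

\begin{lem}\label{lem-ties}
Every balanced cell $C\subseteq Z$ satisfies $\dim C+1\leq s+|\Theta(C)|$.
\end{lem}
\begin{proof}
Let $x\in C$, and put $A_g:=A_g(x,0)$ and $A:=\bigcup_gA_g$. The chain
$\Theta(C)$ consists of the constant tuples of flats
$F_1\subsetneq\cdots\subsetneq F_h$, where $h=|\Theta(C)|$. Put
$F_0:=\emptyset$ and $\rho:=\rk F_h$. Every $A_g$ has closure $F_h$, hence
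\begin{equation}\label{eq-size}
|A|\leq|F_h|\leq b\rho .
\end{equation}
Let $\alpha$ be the number of distinct values $x_e$, and $\alpha'$ the number
of distinct values $c_ex_e$, where $e$ ranges over $A$.

Let $t_j$ be the value of $t$ at which the flat $\cl A_g(x,t)$ drops from
$F_j$ to $F_{j-1}$. It does not depend on $g$. Each $A_g$ has at least
$\rk F_j-\rk F_{j-1}$ elements $e$ with $x_e=t_j$. So at least $q\rho$
elements of $A$ share the $h$ values $t_1,\ldots,t_h$, and
\begin{equation}\label{eq-alpha}
\alpha\leq|A|-q\rho+h .
\end{equation}
For fixed $g$, the distinct values $c_ex_e$ with $e\in A_g$ correspond to the
distinct non--empty sets $A'_g(x,t)$. These form a chain of cyclic subsets of
$A_g$, because $x\in Z$. By (\ref{eq-null}) there are at most $|A_g|-\rho$ of
them. Summing over $g$ gives
\begin{equation}\label{eq-alphaprime}
\alpha'\leq|A|-q\rho .
\end{equation}

Now form a bipartite multigraph $\Gamma$. One shore consists of the $\alpha$
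values $x_e$, and the other of the $\alpha'$ values $c_ex_e$. Each $e\in A$ is
an edge that joins $x_e$ to $c_ex_e$. Suppose that $e_1,\ldots,e_{2l}$ is a
cycle, $l\geq1$. The odd--numbered edges cover each vertex of the cycle once,
and so do the even--numbered edges. Multiplying the values in each shore, we
get
\[ \prod_{i\ \rm odd}x_{e_i}=\prod_{i\ \rm even}x_{e_i}
\quad\mbox{and}\quad
\prod_{i\ \rm odd}c_{e_i}x_{e_i}=\prod_{i\ \rm even}c_{e_i}x_{e_i}. \]
Thus two disjoint non--empty sets of primes have the same product, which is
absurd. So $\Gamma$ is a forest, and it has $\alpha+\alpha'-|A|$ components.

Every $y\in C$ has the same support as $x$ and satisfies the same equations
$y_e=y_f$ and $c_ey_e=c_fy_f$. By these equations, one coordinate $y_e$
determines all others in the same component of $\Gamma$. So the linear span of
$C$, whose dimension is $\dim C+1$, has dimension at most the number of
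components. With (\ref{eq-size}), (\ref{eq-alpha}) and (\ref{eq-alphaprime})
we obtain
\[ \dim C+1\leq\alpha+\alpha'-|A|\leq|A|-2q\rho+h\leq(b-2q)\rho+h\leq s+h .
\qedhere \]
\end{proof}

\begin{lem}\label{lem-sphere}
There are a representation $W$ with $W^G=0$ and $\dim W=n-qr$, and a $G$--map
$Z\ra S(W)$.
\end{lem}
\begin{proof}
For each of the $\frac{q-1}{p-1}$ subgroups of index $p$ choose a complex
character of $G$ with this kernel, and let $G$ act on $\mathbb{C}^{pr/2}$ by
this character. Here we use that $r$ is even. Let $W$ be the direct sum of
these spaces, regarded as a real representation. Then $W^G=0$, and
\[ \dim W=pr\,\frac{q-1}{p-1}=(b-q)\,r=n-qr=s+qr . \]
A subgroup $H$ of index $p^j>1$ lies in $\frac{p^j-1}{p-1}$ subgroups of index
$p$. Therefore
\begin{equation}\label{eq-fixed}
\dim W^H=pr\,\frac{p^j-1}{p-1}\geq p^j\,r=[G:H]\,r .
\end{equation}

We first map $Z$ to a smaller complex, in which an unbalanced cell is
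remembered only by its flats. Give each cell $C\subseteq Z$ a label
$\lambda(C)$, and each label a height, as follows:
\[ \begin{array}{lll}
\lambda(C):=C, & \mbox{of height }\dim C+1, & \mbox{if $C$ is balanced},\\[2pt]
\lambda(C):=\Theta(C), & \mbox{of height }s+|\Theta(C)|, & \mbox{otherwise}.
\end{array} \]
Heights are $G$--invariant. By Lemma~\ref{lem-ties} and (ii) they lie between
$1$ and $s+qr$. Let $\Na$ be the simplicial complex whose simplices are the
sets $\{\lambda(C_0),\ldots,\lambda(C_l)\}$, where $C_0,\ldots,C_l$ are cells
of $Z$ and each is a proper face of the next. Then $\lambda$ is a simplicial
$G$--map from the barycentric subdivision of $Z$ to $\Na$. It remains to find
a $G$--map $\Na\ra S(W)$.

We claim that the vertices of a simplex of $\Na$ have distinct heights. Let
$C'$ be a proper face of a cell $C\subseteq Z$.
\begin{itemize}
\item If $C$ is balanced, then so is $C'$ by (i), and $\dim C'<\dim C$.
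\item If neither is balanced, then by (i) either the labels agree or
$|\Theta(C')|<|\Theta(C)|$.
\item If $C'$ is balanced and $C$ is not, then
$\Theta(C')\subsetneq\Theta(C)$. Lemma~\ref{lem-ties} gives
$\dim C'+1\leq s+|\Theta(C')|<s+|\Theta(C)|$.
\end{itemize}
This proves the claim. Now let $\sigma$ be a simplex of $\Na$ with $|\sigma|$
vertices and with stabilizer $H$. By the claim, $H$ fixes $\sigma$ pointwise.
We show that
\begin{equation}\label{eq-dim}
|\sigma|\leq\dim W^H .
\end{equation}
If $H$ is trivial, this holds because there are only $s+qr$ heights. Otherwise
no vertex of $\sigma$ is a cell, since $G$ permutes the cells freely. So all
vertices are $H$--fixed chains $\Theta(C)$ of unbalanced cells. By (ii) we have
$H\neq G$, and the heights lie between $s+1$ and $s+[G:H]\,r$. Now
(\ref{eq-dim}) follows from (\ref{eq-fixed}).

Finally, we construct the $G$--map $\Na\ra S(W)$ skeleton by skeleton. Take
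one simplex $\sigma$ from each orbit, and let $H$ be its stabilizer. The
boundary of $\sigma$ is a sphere of dimension $|\sigma|-2$. By equivariance it
has been mapped into $S(W^H)$, which is a sphere of dimension at least
$|\sigma|-1$ by (\ref{eq-dim}). So the map extends to $\sigma$ with values in
$S(W^H)$, and then equivariantly to the orbit of $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-index}]
Suppose that there is a $G$--map $M^{*q}_\Delta\ra S(U)$. First let $M$ be as
in the three lemmas, so that $\dim U\leq qr-1$. Extend the map of
Lemma~\ref{lem-sphere} to a $G$--map $\varphi:\Ka\ra W$, and put
\[ Y:=\varphi^{-1}(0). \]
This is a closed invariant subset of $\Ka$ that avoids $Z$. By
Lemma~\ref{lem-greedy} we get $G$--maps $Y\ra M^{*q}_\Delta\ra S(U)$. Extend
their composition to a $G$--map $\psi:\Ka\ra U$. Then $(\varphi,\psi)$ has no
zero, and normalizing it gives a $G$--map $\Ka\ra S(W\oplus U)$. But $\Ka$ is
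$(n-2)$--connected and
\[ \dim(W\oplus U)\leq(n-qr)+(qr-1)=n-1 . \]
This contradicts Volovikov's Lemma.

Now let $M$ be arbitrary, and put $\nu:=\nu_b(M)$. Choose disjoint independent
sets $I_j$, $j\in\Z_b$, whose union $V_0$ has $\nu$ elements. Take the direct
sum of $2b$ copies of the restriction of $M$ to $V_0$. For $j\in\Z_b$ let
$B_j$ consist of the set $I_{j+l}$ in the $l$--th copy, for all
$l=1,\ldots,2b$. The sets $B_j$ are independent, have $2\nu$ elements each,
and partition the ground set of the direct sum. Let $M'$ be the truncation of
the direct sum to rank $r:=2\nu$. Then $M'$ has even rank, and its ground set
is the union of $b$ disjoint bases. Taking joins, we get a $G$--map
\[ (M')^{*q}_\Delta\subseteq\big(M^{*q}_\Delta\big)^{*2b}\ra
   S(U)^{*2b}\cong S(U^{\oplus2b}). \]
Since $2b\dim U<2q\nu=qr$, this contradicts the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
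The second statement follows from Lemma~\ref{lem-test} and
Proposition~\ref{prop-index}. It contains the first, because $\nu_b(M)=br$ for
a matroid of rank $r$ with $b$ disjoint bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-order}]
The upper bound is the usual general position argument. Fix disjoint
non--empty sets $I_1,\ldots,I_k\subseteq V$ with
$\sum_j|I_j|\leq(k-1)(d+1)$. Consider the placements of $V$ in $\R^d$ for
which some point $y$ is a convex combination, with positive coefficients, of
each $I_j$. They are smoothly parametrized by $y$, the coefficients, and the
positions of all elements except one from each $I_j$. The number of parameters
is
\[ d+\Big(\sum\nolimits_j|I_j|-k\Big)+d\,(n-k)\leq dn-1 , \]
so these placements form a null set. Hence there is an affine map for which
every Tverberg $k$--partition, for every $k$, uses more than $(k-1)(d+1)$
elements. This gives $\TT(M,d)\leq\kappa$. It also shows that the inequality
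$(q-1)(d+1)<qr$ in Theorem~\ref{thm-main} is necessary.

For the lower bound let $p$ be a prime with $2p-1\leq\kappa$. If
$\kappa=2p-1$, then $\nu_{2p}(M)\geq\nu_\kappa(M)>2(p-1)(d+1)$. If
$\kappa\geq2p$, take $\kappa$ disjoint independent sets of total size
$\nu_\kappa(M)$ and keep the $2p$ largest. This gives
\[ \nu_{2p}(M)\geq\frac{2p}{\kappa}\,\nu_\kappa(M)
   >\Big(2p-\frac{2p}{\kappa}\Big)(d+1)\geq(2p-1)(d+1). \]
In both cases Theorem~\ref{thm-main} applies with $q=p$ and $b_q=2p$, so
$\TT(M,d)\geq p$. For $\kappa\geq3$, Bertrand's postulate provides a prime
with $\frac{\kappa+1}{4}<p\leq\frac{\kappa+1}{2}$. For $\kappa\leq2$ we have
$\TT(M,d)\geq1>\kappa/4$. The asymptotic bound follows from the Prime Number
Theorem.
\end{proof}

\section{On interlacing bases}\label{sec-interlace}
Intersection theorems become statements about orderings when they are applied
to points on the moment curve. Suppose that the ground set of a matroid of
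rank $r\geq1$ is linearly ordered. We say that two bases {\it interlace} if
their elements can be listed as $e_1,\ldots,e_r$ and $f_1,\ldots,f_r$ with
\[ e_1<f_1<e_2<f_2<\cdots<e_r<f_r . \]
Two disjoint bases do not guarantee an interlacing pair, as the partition
matroid with classes $\{1,3\}$ and $\{2,4\}$ shows. Four do, whatever the
rank.

\begin{thm}\label{thm-interlace}
Every linearly ordered matroid of positive rank with four disjoint bases has
two interlacing bases.
\end{thm}
\begin{proof}
The case $r=1$ is trivial. Let $r\geq2$ and $d:=2r-2$, and let the ground set
be $\{1,\ldots,n\}$ in its natural order. Map $e$ to
$(e,e^2,\ldots,e^d)\in\R^d$ and extend affinely. Since $b_2=4$ and $d+1<2r$,
Theorem~\ref{thm-main} gives disjoint independent sets $I$ and $J$ whose
images meet. So there is a non--zero vector $(a_e)$, supported on $I\cup J$,
non--negative on $I$ and non--positive on $J$, such that $\sum_ea_eP(e)=0$ for
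every polynomial $P$ of degree at most $d$.

If the non--zero entries $a_e$ changed sign at most $d$ times, some such $P$
would have the same signs at these places, and the sum would be positive. So
there are at least $d+1=2r-1$ sign changes. As $|I|\leq r$ and $|J|\leq r$,
both sets are bases, and they interlace.
\end{proof}

We do not know whether three disjoint bases suffice.

\begin{thebibliography}{BKM17}

\bibitem[AK06]{ak06}F.~Ardila and C.~J.~Klivans, {\it The Bergman complex of a
matroid and phylogenetic trees}, J.~Combin.~Theory Ser.~B, 96 (2006), 38--49

\bibitem[BKM17]{bkm17}I.~B\'ar\'any, G.~Kalai and R.~Meshulam, {\it A Tverberg
type theorem for matroids}, in: A Journey through Discrete Mathematics,
Springer (2017), 115--121; arXiv:1607.01599

\bibitem[BFZ14]{bfz14}P.~V.~M.~Blagojevi\'c, F.~Frick and G.~M.~Ziegler, {\it
Tverberg plus constraints}, Bull.~London Math.~Soc., 46 (2014), 953--967

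\bibitem[BHZ19]{bhz19}P.~V.~M.~Blagojevi\'c, A.~Haase and G.~M.~Ziegler, {\it
Tverberg--type theorems for matroids: A counterexample and a proof},
Combinatorica, 39 (2019), 477--500; arXiv:1705.03624

\bibitem[BMZ15]{bmz15}P.~V.~M.~Blagojevi\'c, B.~Matschke and G.~M.~Ziegler,
{\it Optimal bounds for the colored Tverberg problem}, J.~Eur.~Math.~Soc., 17
(2015), 739--754

\bibitem[Hel07]{hel07}S.~Hell, {\it On the number of Tverberg partitions in
the prime power case}, European J.~Combin., 28 (2007), 347--355

\bibitem[MW15]{mw15}I.~Mabillard and U.~Wagner, {\it Eliminating
higher--multiplicity intersections, I. A Whitney trick for Tverberg--type
problems}, arXiv:1508.02349 (2015)

\bibitem[Mat03]{mat03}J.~Matou\v{s}ek, {\it Using the Borsuk--Ulam Theorem},
Springer (2003)

\bibitem[\"Oz87]{oez87}M.~\"Ozaydin, {\it Equivariant maps for the symmetric
group}, Preprint, University of Wisconsin--Madison (1987)

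\bibitem[Sob26]{sob26}P.~Sober\'on, {\it The topological B\'ar\'any--Larman
conjecture for prime numbers}, arXiv:2609.37876 (2026)

\bibitem[TV14]{tv14}M.~Tancer and K.~Vorwerk, {\it Non--embeddability of
geometric lattices and buildings}, Discrete Comput.~Geom., 51 (2014),
779--801

\bibitem[Vol96]{vol96}A.~Yu.~Volovikov, {\it On a topological generalization
of the Tverberg theorem}, Math.~Notes, 59 (1996), 324--326

\bibitem[Vr\v{Z}94]{vz94}S.~T.~Vre\'cica and R.~T.~\v{Z}ivaljevi\'c, {\it New
cases of the colored Tverberg theorem}, in: Jerusalem Combinatorics '93,
Contemp.~Math., 178 (1994), 325--334

\bibitem[Vu\v{Z}93]{vz93}A.~Vu\v{c}i\'c and R.~T.~\v{Z}ivaljevi\'c, {\it Note
on a conjecture of Sierksma}, Discrete Comput.~Geom., 9 (1993), 339--349

\bibitem[\v{Z}V92]{zv92}R.~T.~\v{Z}ivaljevi\'c and S.~T.~Vre\'cica, {\it The
colored Tverberg's problem and complexes of injective functions},
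J.~Combin.~Theory Ser.~A, 61 (1992), 309--318

\end{thebibliography}
\end{document}
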